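\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype,parskip,fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\Betti}{\mathrm{Betti}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
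\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Span}{Span}

\title{A short proof of $P=W$ for varieties with nilpotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bolognese, Felisetti, Gross, K\"uronya, Nam, and Ulirsch recently established
the cohomological and the geometric $P=W$ conjectures for connected reductive
groups over smooth projective varieties with nilpotent fundamental group. We
give short proofs of both results. The reduction to a maximal torus is obtained
in one step from Weil rigidity, without the theory of character varieties of
abelian groups, and the geometric statement comes from a single straight-line
homotopy in a fan. As a byproduct, the cohomological statement extends to all
connected components of the moduli spaces.
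\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $X$ be a connected smooth complex projective variety and $G$ a connected
complex reductive group. We write $M^G_\Betti(X)$ for the connected component of
the trivial representation in $\Hom(\pi_1(X),G)/\!\!/G$, and $M^G_\Dol(X)$ for
that of the trivial object in the moduli space of semistable $G$-Higgs bundles
with vanishing rational characteristic classes. Both carry their reduced
structure. Non-abelian Hodge theory \cite{Sim92,Sim94} relates them by a
homeomorphism
\[
\eta^G_X\colon M^G_\Betti(X)\longrightarrow M^G_\Dol(X)\ .
\]
This map is not algebraic, and the $P=W$ conjectures describe what it does to
invariants of the two algebraic structures. The cohomological conjecture of
de~Cataldo, Hausel, and Migliorini \cite{dCHM12} matches the weight filtration
on the left with the perverse filtration of the Hitchin morphism on the right.
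The geometric conjecture of Katzarkov, Noll, Pandit, and Simpson \cite{KNPS15}
matches the dual boundary complex on the left with the directions at infinity
in the Hitchin base. Both were posed for curves; see \cite{MS24,HMMS22} for the
first and \cite{MMS22,HS26} for the second.

\subsection*{$P=W$ for nilpotent fundamental groups}
In higher dimension, Bolognese, K\"uronya, and Ulirsch \cite{BKU23} treated
abelian varieties with $G=\GL_n$. The two theorems below are due to Bolognese,
Felisetti, Gross, K\"uronya, Nam, and Ulirsch
\cite[Theorems A and C]{BFGKNU}. Our purpose is to give simpler proofs.

\begin{maintheorem}\label{thm:A}
Assume that $\pi_1(X)$ is nilpotent. For every $k\in\Z$, pullback along
$\eta^G_X$ gives an isomorphism
\[
P_kH^*(M^G_\Dol(X),\Q)\xrightarrow{\ \cong\ }
W_{2k}H^*(M^G_\Betti(X),\Q)=W_{2k+1}H^*(M^G_\Betti(X),\Q)\ .
\]
Here $P_\bullet$ may be taken with respect to the Hitchin morphism, the spectral
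data morphism, or any other proper morphism from $M^G_\Dol(X)$ or its
normalization to an affine scheme of finite type.
\end{maintheorem}

Let $T\subseteq G$ be a maximal torus, with cocharacter lattice $\Lambda$ and
Weyl group $W$, and put $\widetilde B^G_X=(H^0(X,\Omega^1_X)\otimes_\Z\Lambda)/W$.
We will see that normalization does not change the topological spaces underlying
the two moduli spaces, and that the Higgs field defines a morphism
$\widetilde\sd{}^G_X$ from the normalized Dolbeault space to $\widetilde B^G_X$.
The remaining terms in the next statement are explained in
Section~\ref{sec:geometric}.

\begin{maintheorem}\label{thm:B}
Assume that $\pi_1(X)$ is nilpotent. The normalization of $M^G_\Betti(X)$ has a
dlt compactification, with dual complex $\Delta^G_X$, neighborhood at infinity
$N^G_\Betti(X)$, and evaluation map $\ev$, for which there is a homotopy
commutative square
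\[
\begin{tikzcd}
N^G_\Betti(X)\arrow[r,"\eta^G_X"]\arrow[d,"\ev"'] &
\eta^G_X\big(N^G_\Betti(X)\big)\arrow[d,"\widetilde\sd{}^G_X"]\\
\Delta^G_X\arrow[r,"\chi"] & \widetilde B^G_X\setminus\{0\}
\end{tikzcd}
\]
in which $\chi$ is a homotopy equivalence.
\end{maintheorem}

\subsection*{The method and earlier work}
As in \cite{BFGKNU}, the central point is that the moduli spaces for $G$ are
topologically the quotients by $W$ of those for $T$. The proof given there
analyzes Zariski closures of nilpotent linear groups in order to replace
$\pi_1(X)$ by a free abelian group, and then quotes results of Sikora
\cite{Sik14} and of Florentino, Lawton, and Silva \cite{FLS}. The latter rest in
turn on a deformation retraction to a compact group \cite{FL14} and on the
description of commuting tuples in compact groups.

We replace this whole chain by one statement: \emph{the rank of the centralizer
of a semisimple representation is locally constant on the character variety}.
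At the trivial representation the centralizer is $G$. So every semisimple
representation in its component centralizes a maximal torus, and hence takes
values in it. The idea of sorting representations by a maximal torus of the
centralizer, and of proving finiteness when that torus is trivial, is taken from
the work of Borel, Friedman, and Morgan on almost commuting tuples in compact
groups \cite[\S2]{BFM02}. Our observation is that Weil rigidity supplies this
finiteness directly for nilpotent groups and complex $G$.

Both filtrations then turn out to be the filtration by degree. For the weights
this was known from \cite{FLS}, which builds on \cite{BS16}. For the perverse
filtration we keep the K\"unneth computation of \cite{BKU23,BFGKNU}, but pass to
a direct summand on an arbitrary affine base. This removes the need for
functoriality results and for a comparison of the various Hitchin bases.

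For Theorem~\ref{thm:B} we use the compactification of \cite{BFGKNU}, and we
check that it is dlt as they do. The simplification lies in the homotopy. We
read off the evaluation map from the piecewise linear coordinates of the fan, so
that $\chi$ is induced by an inclusion, and moment maps, polar polytopes, and
homotopy inverses are not needed. For curves, the cases of rank one and of genus
one with $G=\GL_n,\SL_n$ go back to Mauri, Mazzon, and Stevenson \cite{MMS22};
see also \cite[Example 1.1]{HS26} for the logarithmic description of the
evaluation map of $(\C^*)^2$.

\subsection*{Structure of the paper}
Section~\ref{sec:filtrations} computes the two filtrations on finite quotients,
Section~\ref{sec:NAH} contains the reduction to $T$, and
Section~\ref{sec:cohomological} deduces Theorem~\ref{thm:A}.
Theorem~\ref{thm:B} is proved in Section~\ref{sec:geometric}.
Section~\ref{sec:complements}, which is not used elsewhere, weakens the
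hypothesis on $\pi_1(X)$ and treats the other connected components. Topological
terms refer to the Euclidean topology unless stated otherwise, and the
cohomology of spaces has rational coefficients.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Perverse and weight filtrations on finite quotients}
\label{sec:filtrations}

For a proper morphism $f\colon M\to B$, let $s=2\dim M-\dim(M\times_BM)$, which
is $\dim M$ minus the defect of semismallness. With the indexing of
\cite{BFGKNU}, the \emph{perverse filtration} of $f$ is
\[
P_kH^d(M)=\operatorname{Im}\Big(H^{d-s}\big(B,\ptau_{\le k}(Rf_*\Q_M[s])\big)
\longrightarrow H^d(M)\Big)\ .
\]

We call a morphism of varieties $q\colon U\to M$ a \emph{topological quotient} if
it is finite and surjective, and its fibers are the orbits of a finite group $H$
acting on $U$ by homeomorphisms. This depends only on the underlying continuous
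map, because a morphism is finite exactly when it is topologically proper with
finite fibers. Looking at stalks, we find $\Q_M=(q_*\Q_U)^H$. Averaging over $H$
therefore exhibits $\Q_M$ as a direct summand of $q_*\Q_U=Rq_*\Q_U$.

\begin{proposition}\label{prop:filtrations}
Let $q\colon U\to M$ be a topological quotient.
\begin{enumerate}[(i)]
\item If $U$ is an algebraic torus, then $H^d(M)$ is pure of weight $2d$.
\item If $U=J\times V$ with $J$ an abelian variety and $V$ a vector space, and
$f\colon M\to B$ is a proper morphism to an affine scheme of finite type, then
$P_kH^*(M)=\bigoplus_{d\le k}H^d(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), $q^*$ is an injective morphism of mixed Hodge structures \cite{Del74}
into $H^d(U)=\bigwedge^dH^1(U)$, which is pure of weight $2d$.

For (ii), let $n=\dim V$. Morphisms from $J$ to an affine scheme are constant,
so $f\circ q=b\circ\pr_V$, where $b$ is the restriction of $f\circ q$ to
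$\{0\}\times V$. Being proper and affine, $b$ is finite. Thus $M\times_BM$,
which is a finite image of $J\times J\times(V\times_BV)$, has dimension
$2\dim J+n$, and $s=n$. Now $Rf_*\Q_M[n]$ is a direct summand of
\[
\mathcal K=R(f\circ q)_*\Q_U[n]\cong\bigoplus_iH^i(J)\otimes b_*\Q_V[n][-i]\ .
\]
Finite pushforward preserves perverse sheaves \cite[Corollaire 2.2.6]{BBD82}, so
$b_*\Q_V[n]$ is perverse and $\ptau_{\le k}\mathcal K$ is the sum of the terms
with $i\le k$. As $V$ is contractible, only the term $i=d$ contributes to
$H^{d-n}(B,\mathcal K)$. Hence
$H^{d-n}(B,\ptau_{\le k}\mathcal K)\to H^{d-n}(B,\mathcal K)$ is bijective for
$d\le k$ and zero for $d>k$. Both properties pass to direct summands of
$\mathcal K$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-abelian Hodge correspondence and reduction to the torus}
\label{sec:NAH}

\subsection{The Betti moduli space}
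Let $\Gamma$ be a finitely generated group and let
$\cX=\Hom(\Gamma,G)/\!\!/G$. A subscript $0$ denotes the connected component of
the trivial representation. In particular, $S=\Hom(\Gamma,T)_0$ is an algebraic
torus. We aim at the following statement.

\begin{proposition}\label{prop:Betti}
If $\Gamma$ is nilpotent, then the natural morphism $S\to\cX_0$ is a topological
quotient by $W$.
\end{proposition}

Fix a faithful representation $G\subseteq\GL(E)$. We call
$\rho\colon\Gamma\to G$ \emph{semisimple} if the Zariski closure of its image is
reductive (possibly disconnected), or equivalently if $E$ is a semisimple
$\Gamma$-module. Besides the basic theory of reductive groups, we use two
classical facts, valid for every finitely generated $\Gamma$ and every connected
reductive $G$.
\begin{itemize}
\item The conjugacy class of $\rho$ is closed if and only if $\rho$ is
semisimple \cite[Theorem 3.6]{Ric88}. So the points of $\cX$ are the conjugacy
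classes of semisimple representations, and the centralizer $Z_G(\rho)$ of such a
representation is reductive \cite{Mat60}.
\item (Weil rigidity \cite{Wei64}.) If $H^1(\Gamma,\mathfrak g)=0$, where
$\Gamma$ acts on the Lie algebra of $G$ through $\mathrm{Ad}\circ\rho$, then the
conjugacy class of $\rho$ is open in $\Hom(\Gamma,G)$.
\end{itemize}

Nilpotency enters only through the next lemma, a special case of well-known
vanishing theorems \cite{Dwy75,Rob76}.

\begin{lemma}\label{lem:vanishing}
If $\Gamma$ is nilpotent and $I$ is a nontrivial irreducible finite-dimensional
complex representation of $\Gamma$, then $H^1(\Gamma,I)=0$.
\end{lemma}

\begin{proof}
Let $c$ be a cocycle. A central element $z$ acts on $I$ by a scalar $\lambda_z$,
and $c(z\gamma)=c(\gamma z)$ reads
\[
(\lambda_z-1)\,c(\gamma)=(\gamma-1)\,c(z)\qquad\text{for all }\gamma\in\Gamma\ .
\]
If some $\lambda_z\neq1$, this shows that $c$ is a coboundary. Otherwise
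$c(z)\in I^\Gamma=0$ for all central $z$. Then $I$ and $c$ descend to the
quotient of $\Gamma$ by its center, and we conclude by induction on the
nilpotency class, the statement being vacuous for the trivial group.
\end{proof}

Let $\rho$ be semisimple and let $A$ be a maximal torus of $Z_G(\rho)$. We call
$\dim A$ the \emph{rank} of the point $[\rho]\in\cX$. Pointwise multiplication
defines the \emph{twisting morphism}
\[
t_\rho\colon\Hom(\Gamma,A)\longrightarrow\cX\ ,\qquad a\longmapsto[a\rho]\ .
\]

\begin{lemma}\label{lem:twist}
Each $a\rho$ is semisimple, $A$ is a maximal torus of $Z_G(a\rho)$, and $t_\rho$
is finite. In particular, the image of $t_\rho$ is a closed set on which the
rank is constant.
\end{lemma}

\begin{proof}
Let $E=\bigoplus E_\mu$ be the decomposition into nonzero weight spaces of $A$.
On $E_\mu$, the representation $a\rho$ is $\rho$ twisted by the character
$\mu\circ a$, so it is semisimple. A torus containing $A$ centralizes $a\rho$ if
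and only if it centralizes $\rho$, which gives the second claim. Finally, the
functions $a\mapsto\mu(a(\gamma))$ generate the coordinate ring of
$\Hom(\Gamma,A)$. Multiplied by a fixed eigenvalue of $\rho(\gamma)$ on $E_\mu$,
such a function is a root of the characteristic polynomial of
$a(\gamma)\rho(\gamma)$. It is therefore integral over $\C[\cX]$.
\end{proof}

\begin{lemma}\label{lem:rank}
If $\Gamma$ is nilpotent, then $\cX$ is covered by the images of finitely many
twisting morphisms. Consequently, the rank is locally constant on $\cX$.
\end{lemma}

\begin{proof}
Every point of $\cX$ comes from a pair $(\rho,A)$ as above with $A\subseteq T$.
The group $L=Z_G(A)$ is connected and reductive, it contains $T$ and
$\rho(\Gamma)$, and by maximality $A$ is its connected center. Since $L$ is
determined by its roots, only finitely many pairs $(L,A)$ occur.

Consider the induced representation $\bar\rho\colon\Gamma\to L/A$. It is
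semisimple, so its conjugacy class is closed. The invariants
$\mathfrak l^\Gamma$ form the centralizer of $A$ in the Lie algebra of the
reductive group $Z_G(\rho)$, so $\mathfrak l^\Gamma=\mathfrak a$. As
$\mathfrak l$ is a semisimple $\Gamma$-module, $\mathfrak l/\mathfrak a$ is a
sum of nontrivial irreducible modules. By Lemma~\ref{lem:vanishing} and Weil
rigidity, the conjugacy class of $\bar\rho$ is also open. It is thus one of the
finitely many connected components of the variety $\Hom(\Gamma,L/A)$.

If $(\rho',A)$ gives the same component, then after conjugating $\rho'$ in $L$
we have $\bar\rho'=\bar\rho$. Since $A$ is central in $L$, this means that
$\rho'=a\rho$ with $a\in\Hom(\Gamma,A)$. This proves the first claim. By
Lemma~\ref{lem:twist}, the finitely many level sets of the rank are then closed,
and hence also open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Betti}]
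The natural morphism $t\colon\Hom(\Gamma,T)\to\cX$ is the twisting morphism of
the trivial representation, so it is finite. Because $Z_G(T)=T$, its image is
the locus of rank $\dim T$, which is open and closed by Lemma~\ref{lem:rank}.

The fibers of $t$ are the $W$-orbits, by a standard argument of Borel (cf.\
\cite[\S4]{Tha01}). Indeed, if $t(a)=t(a')$, then $a'=gag^{-1}$ for some
$g\in G$. Both $T$ and $gTg^{-1}$ are maximal tori of $Z_G(a')$, so after
multiplying $g$ by an element of $Z_G(a')$ we may assume that $g$ normalizes $T$.

Now $S$ and its complement in $\Hom(\Gamma,T)$ are closed and $W$-stable, so
their images are closed and disjoint. Thus the connected set $t(S)$ is open and
closed in $\cX$, and it equals $\cX_0$.
\end{proof}

\subsection{The Dolbeault moduli space and the correspondence}
From now on $\Gamma=\pi_1(X)$, so that $M^T_\Betti(X)=S$. Since the adjoint
action of $T$ is trivial, we have
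\[
M^T_\Dol(X)=J\times V\ ,\qquad J=\Pic^0(X)\otimes_\Z\Lambda\ ,\qquad
V=H^0(X,\Omega^1_X)\otimes_\Z\Lambda\ .
\]
The non-abelian Hodge homeomorphisms are compatible with homomorphisms of
reductive groups (\cite[\S6]{Sim92}, \cite[\S9]{Sim94}). Hence $\eta^T_X$ is
$W$-equivariant, and extension of the structure group gives a commutative square
\[
\begin{tikzcd}
S\arrow[r,"\eta^T_X"]\arrow[d,"q_\Betti"'] & J\times V\arrow[d,"q_\Dol"]\\
M^G_\Betti(X)\arrow[r,"\eta^G_X"] & M^G_\Dol(X)
\end{tikzcd}
\]
whose vertical arrows are morphisms of varieties.

\begin{corollary}\label{cor:quotients}
If $\pi_1(X)$ is nilpotent, then $q_\Betti$ and $q_\Dol$ are topological
quotients by $W$. The induced maps $S/W\to M^G_\Betti(X)$ and
$(J\times V)/W\to M^G_\Dol(X)$ are the normalizations, and they are
homeomorphisms.
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:Betti} and the square. The
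induced maps are then finite and bijective, hence birational homeomorphisms, and
their sources are normal.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The cohomological $P=W$ conjecture}\label{sec:cohomological}

Three morphisms are used in \cite{BFGKNU} to define the perverse filtration. All
we need to know is that each of them is proper with affine target.
\begin{itemize}
\item The morphism
$\widetilde\sd{}^G_X\colon(J\times V)/W\to V/W=\widetilde B^G_X$ is induced by
the proper morphism $\pr_V$.
\item The Hitchin morphism
$h\colon M^G_\Dol(X)\to\bigoplus_iH^0(X,S^{e_i}\Omega^1_X)$ evaluates
homogeneous generators of $\C[\mathfrak g]^G$, of degrees $e_i$, on the Higgs
field. Its properness is a theorem of Simpson \cite{Sim94}.
\item The spectral data morphism of Chen and Ng\^o \cite{CN20} takes values in a
closed subscheme of the space of sections of a vector bundle on $X$. It is
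proper because $h$ factors through it.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Corollary~\ref{cor:quotients}, Proposition~\ref{prop:filtrations}(i) applies
to $M^G_\Betti(X)$, and Proposition~\ref{prop:filtrations}(ii) applies to
$M^G_\Dol(X)$ and to its normalization. So each of $P_k$, $W_{2k}$, and
$W_{2k+1}$ is the sum of the cohomology groups of degree at most $k$. The
isomorphism $(\eta^G_X)^*$ preserves degrees.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The geometric $P=W$ conjecture}\label{sec:geometric}

\subsection{Dual complexes and evaluation maps}
Let $Y$ be a normal projective variety with a reduced divisor
$\partial Y=\sum D_i$ such that $K_Y+\partial Y$ is $\Q$-Cartier. The pair is
\emph{dlt} if it has simple normal crossings (snc) outside a closed set, and all
divisors over $Y$ centered in that set have positive log discrepancy
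\cite[Definition 2.37]{KM98}. If all nonempty intersections of the $D_i$ are
irreducible, the \emph{dual complex} $\Delta(\partial Y)$ is the nerve of the
family $\{D_i\}$.

Following \cite{MMS22,BFGKNU}, choose \emph{rug functions}, that is, continuous
semialgebraic functions $\beta_i\colon Y\to\R_{\ge0}$ with zero sets $D_i$.
Choose a small $\delta>0$ such that the sets $N_i=\{\beta_i<\delta\}$ have the
same nerve as the $D_i$. The \emph{neighborhood at infinity} is
$N=\bigcup N_i\setminus\partial Y$. The \emph{evaluation map}
$\ev\colon N\to\Delta(\partial Y)$ sends $y$ to the point with barycentric
coordinates proportional to $(\delta-\beta_i(y))_+$, where $r_+=\max(r,0)$.

\subsection{The compactification}
Let $b_1(X)=2g$, so that the cocharacter lattice of $S$ is
$K=H^1(X,\Z)\otimes\Lambda\cong\Lambda^{2g}$. We assume $K\neq0$, since
otherwise all four spaces in Theorem~\ref{thm:B} are empty.

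Every finite group acting on a lattice preserves some smooth projective fan
\cite{CHS05}. Take such a fan for $W$ acting on $K$, and let $\Sigma$ be its
second barycentric subdivision, which is again smooth, projective, and
invariant. We call the primitive generators of its rays \emph{vertices}. The
action on a second barycentric subdivision is regular
\cite[Proposition III.1.1]{Bre72}:
\begin{enumerate}
\item[(R1)] a cone contains at most one vertex from each $W$-orbit;
\item[(R2)] if the vertices $v_0,\dots,v_k$ span a cone, and so do
$w_0v_0,\dots,w_kv_k$ with $w_i\in W$, then there is $w\in W$ with $wv_i=w_iv_i$
for all $i$.
\end{enumerate}
Indeed, (R1) holds after each subdivision, because the vertices of a new cone
correspond to old cones of distinct dimensions. In (R2), view the $v_i$ as a
chain of cones of the first subdivision with largest member $v_k$. Then $w_iv_i$
and $w_kv_i$ are both faces of $w_kv_k$, so they coincide by (R1) for that
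subdivision.

Let $Z\supseteq S$ be the toric variety of $\Sigma$, with boundary
$\partial Z=\sum_vD_v$. We realize $\Delta(\partial Z)$ inside $K_\R$ as the
union of the simplices spanned by the vertices of the cones. It meets every ray
from the origin exactly once, so radial projection makes it a $W$-equivariant
deformation retract of $K_\R\setminus\{0\}$. Let $\pi\colon Z\to Y=Z/W$ be the
quotient. Then $Y$ compactifies $S/W$, and the components of its boundary are
the divisors $D_o=\pi(D_v)$, indexed by the orbits $o=Wv$.

\begin{lemma}[cf.\ {\cite[\S4.3]{BFGKNU}}]\label{lem:dlt}
The pair $(Y,\partial Y)$ is dlt, the nonempty intersections of its boundary
components are irreducible, and $\Delta(\partial Y)=\Delta(\partial Z)/W$.
\end{lemma}

\begin{proof}
The preimage of $\bigcap_iD_{o_i}$ is the union of the strata $\bigcap_iD_{v_i}$
with $v_i\in o_i$, and by (R2) the nonempty ones are permuted transitively by
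$W$. Together with (R1), this gives the last two claims.

Let $F\subseteq Z$ be the closed set of points with nontrivial stabilizer. Since
$S\cong T^{2g}$, the set $F\cap S$ has codimension at least $2g\ge2$. Moreover,
$F$ contains no torus orbit $O(\sigma)$. Otherwise some $w\ne1$ would fix
$O(\sigma)$ pointwise. It would act trivially on $K_\R/\Span(\sigma)$ and, by
(R1), on $\Span(\sigma)$, which is impossible for a nontrivial automorphism of
finite order.

Thus $\pi$ is \'etale in codimension one, $K_Y+\partial Y$ is $\Q$-Cartier, and
$K_Z+\partial Z=\pi^*(K_Y+\partial Y)$. Outside $\pi(F)$ the pair is snc,
because $\pi$ is \'etale there and the divisors above a given $D_o$ are disjoint
by (R1). By the ramification formula \cite[proof of Proposition 5.20]{KM98}, the
log discrepancy of a divisor centered in $\pi(F)$ is a positive multiple of that
of a divisor over $(Z,\partial Z)$ centered in $F$. The latter is positive,
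since $(Z,\partial Z)$ is snc and the center is not a stratum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Let $\Log=-\log|\cdot|\colon S\to K_\R$. The flat connection attached to a Higgs
line bundle with Higgs field $\theta$ differs from a unitary one by
$\theta+\bar\theta$ \cite{Sim92}, and $\theta\mapsto[\theta+\bar\theta]$ is a
real linear isomorphism $H^0(X,\Omega^1_X)\to H^1(X,\R)$. Tensoring with
$\Lambda$, we may identify $V$ with $K_\R$, linearly and $W$-equivariantly, in
such a way that
\begin{equation}\label{eq:log}
\pr_V\circ\eta^T_X=\Log\ .
\end{equation}

For $x\in S$, expand $\Log(x)=\sum_v\ell_v(x)\,v$ in the vertices of the
smallest cone containing it, with $\ell_v(x)=0$ for all other vertices, and put
$\beta_v=e^{-\ell_v}$. If $\sigma$ is a maximal cone, with toric coordinates
$(z_v)_{v\in\sigma}$, then the closure of $\Log^{-1}(\sigma)$ in $Z$ is the
polydisc $\{|z_v|\le1\}$. On it, $\beta_v$ is given by $|z_v|$ if $v\in\sigma$
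and by $1$ otherwise. These polydiscs cover $Z$, and those of $\sigma$ and
$\sigma'$ meet in the closure of $\Log^{-1}(\sigma\cap\sigma')$. So $\beta_v$
extends to a rug function for $D_v$, and $\beta_o=\min_{v\in o}\beta_v$ descends
to a rug function for $D_o$.

At any point of $Z$, the vertices with $\beta_v<1$ lie in one cone. Hence every
$\delta\in(0,1)$ satisfies the nerve condition on $Y$. Let
$N^G_\Betti(X)\subseteq S/W$ be the resulting neighborhood at infinity, and let
$\Delta^G_X=\Delta(\partial Y)$. By (R1) and Lemma~\ref{lem:dlt}, $\ev$ is the
quotient by $W$ of the map
\[
e\colon\pi^{-1}\big(N^G_\Betti(X)\big)\longrightarrow\Delta(\partial Z)\ ,\qquad
e(x)=\frac{\sum_v(\delta-\beta_v(x))_+\,v}{\sum_v(\delta-\beta_v(x))_+}\ .
\]
A vertex occurs in this sum only if $\ell_v(x)>0$. So $e(x)$ and $\Log(x)$ are
nonzero vectors in the same strictly convex cone, and
\[
(1-t)\,e(x)+t\,\Log(x)\ ,\qquad 0\le t\le1\ ,
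\]
is a $W$-equivariant homotopy from $e$ to $\Log$ in $K_\R\setminus\{0\}$. Let
$\chi$ be the homotopy equivalence obtained by dividing the inclusion
$\Delta(\partial Z)\subseteq K_\R\setminus\{0\}=V\setminus\{0\}$ by $W$. By
\eqref{eq:log} and Corollary~\ref{cor:quotients}, our homotopy descends to one
from $\chi\circ\ev$ to $\widetilde\sd{}^G_X\circ\eta^G_X$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Complements}\label{sec:complements}

\begin{remark}[Torsion]
It is shown in \cite{BFGKNU} that both theorems hold as soon as the quotient
$\overline\Gamma$ of $\Gamma=\pi_1(X)$ by the subgroup generated by its torsion
elements is nilpotent. This is also immediate here. If $\gamma$ has finite
order, the trace of $\rho(\gamma)$ on $E$ takes finitely many values, so it is
equal to $\dim E$ on all of $\cX_0$. This forces $\rho(\gamma)=1$. Thus $\Gamma$
and $\overline\Gamma$ have the same $\cX_0$ and the same $S$, and
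Proposition~\ref{prop:Betti} applies.
\end{remark}

The correspondence is a homeomorphism between the full moduli spaces, and
Lemma~\ref{lem:rank} is not restricted to the component of the trivial
representation. This gives more than Theorem~\ref{thm:A}.

\begin{theorem}
Assume that $\pi_1(X)$ is nilpotent. For every connected component $C$ of $\cX$,
the correspondence identifies the perverse filtration $P_kH^*(\eta^G_X(C))$ of
the Hitchin morphism with $W_{2k}H^*(C)=W_{2k+1}H^*(C)$.
\end{theorem}

\begin{proof}
The image of $t_\rho$ depends only on $[\rho]$, and by Lemma~\ref{lem:twist} it
does not change when $\rho$ is replaced by $a\rho$. So these images partition
$\cX$, and they are open and closed by Lemma~\ref{lem:rank}.

Choose $(\rho,A)$ with $[\rho]\in C$, and let $R=\Hom(\Gamma,A)\cdot\rho$. If
two elements of $R$ are conjugate, then, as in the proof of
Proposition~\ref{prop:Betti}, they are conjugate by an element normalizing $A$,
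and such an element preserves $R$. So the fibers of the finite morphism
$R\to\cX$ are the orbits of the algebraic group $H=\{g\in G:gRg^{-1}=R\}$. As
these orbits are finite, $H$ acts through its finite group of components. The
images of two connected components of $R$ are therefore equal or disjoint, and
$t_\rho$ restricts to a topological quotient
$M^A_\Betti(X)=\Hom(\Gamma,A)_0\to C$.

Let $L=Z_G(A)$. By functoriality for the multiplication $A\times L\to G$, this
map corresponds to the morphism $M^A_\Dol(X)\to\eta^G_X(C)$ which twists the
$L$-Higgs bundle of $\rho$ by an $A$-Higgs bundle. That morphism is then a
topological quotient too, and Proposition~\ref{prop:filtrations} applies to both.
\end{proof}

\end{document}
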